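\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dG}{d_{\mathcal{G}}}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\title{A Short Geometrical Analysis of Discretized Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the two theorems of Jacques and De Vleeschouwer comparing Matching Pursuit (MP) on a discretized dictionary with a weak MP on the underlying continuous dictionary. The idea is to express the squared correlation between an atom and the signal through a reflection of the signal space. The outcome is twofold. First, the weakness factor that they obtained by following a gradient ascent is already reached by the plain discrete MP, under a milder density condition and with an optimal numerical constant. Second, their theorem on the optimized MP follows at once, for any number of ascent steps. The proof uses only the Cauchy--Schwarz inequality and Taylor's formula in one variable.
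\end{abstract}

\section{Introduction}
\label{sec:intro}

Matching Pursuit \cite{MZ} approximates a signal by repeatedly removing its projection on the best correlated \emph{atom} of a dictionary. Atoms often depend on continuous parameters, such as position or scale, while a computer searches only a grid of them. The question is then: \emph{how much of the convergence rate is lost on the grid?}

Jacques and De Vleeschouwer \cite{JDV} answered it with three quantities, all recalled below: the greedy factor $\beta$ and the curvature $\K$ of the dictionary, and the density radius $\rho_\ud$ of the grid. Assuming $\rho_\ud<\beta/\sqrt{1+\K}$, they showed that a discrete MP of weakness $\alpha$ obeys the convergence bound of a continuous MP of weakness $\alpha'$ (their Theorem~1). They also showed that $\alpha'$ improves to $\alpha''$ if each grid atom is refined by sufficiently many steps of gradient ascent (their Theorem~2). Here
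\begin{equation}
\label{eq:alphas}
\alpha'=\alpha\big(1-\beta^{-2}\rho_\ud^2(1+\K)\big)^{1/2},
\qquad
\alpha''=\alpha\big(1-\tfrac12\beta^{-2}\rho_\ud^2(1+\K)\big)^{1/2}.
\end{equation}
The factor $\frac12$ is the difficult part of their work. It rests on a Taylor estimate, a lemma on pairs of critical points, and a case analysis of the ascent trajectory that ends with a compactness argument \cite[Prop.~1, Lemmas~1 and~2, App.~C]{JDV}.

We show that the trajectory need not be studied at all. One identity, equation \eqref{eq:reflection} below, puts the factor $\frac12$ directly into the Taylor estimate, and both theorems follow from it. No result of \cite{JDV} is used.

The paper is organized as follows. Sections~\ref{sec:dico} and~\ref{sec:cMP} recall the setting of \cite{JDV}. Section~\ref{sec:discr} contains the argument and an example showing that $\frac12$ is optimal for the discrete MP. Section~\ref{sec:optim} deduces the theorem on the optimized MP. Related works are discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} concludes.

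\section{Dictionary, Geodesics and Curvature}
\label{sec:dico}

Signals belong to a real Hilbert space $L^2(X)$. A dictionary $\mathcal{D}=\{g_\lambda:\lambda\in\Lambda\}$ is a family of unit vectors of $L^2(X)$, depending twice differentiably on a point $\lambda$ of a finite-dimensional manifold $\Lambda$ (without boundary). As in \cite{JDV}, the metric $\mathcal{G}_{ij}=\scp{\partial_i g_\lambda}{\partial_j g_\lambda}$ is assumed positive definite, and any two points $\lambda_a,\lambda_b$ are assumed to be joined by a geodesic whose length is their Riemannian distance $\dG(\lambda_a,\lambda_b)$.

A geodesic $\gamma$, parametrized by arc length, gives a curve of atoms $c(s)=g_{\gamma(s)}$. The \emph{curvature} $\K$ of the dictionary is the supremum of $\|c''(s)\|$ over all such curves and all $s$. We assume that $\K<\infty$; in the terms of \cite{JDV}, the condition number $\K^{-1}$ is non-zero. Thus, by definition,
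\begin{equation}
\label{eq:curve}
\|c(s)\|=1,\qquad \|c'(s)\|=1,\qquad \|c''(s)\|\le\K .
\end{equation}

A \emph{grid} is a countable set $\Lambda_\ud\subset\Lambda$. Its \emph{density radius} is
$$
\rho_\ud=\sup_{\lambda\in\Lambda}\ \inf_{k\in\Lambda_\ud}\ \dG(\lambda,k).
$$

\section{Matching Pursuit in the Continuous Dictionary}
\label{sec:cMP}

The \emph{score} of $\lambda$ for a signal $u$ is $S_u(\lambda)=\scp{g_\lambda}{u}^2$. We keep the standing assumption of \cite{JDV} that $S_u$ attains its maximum on $\Lambda$.

A \emph{pursuit} of $f$ selects parameters $\lambda_1,\lambda_2,\ldots\in\Lambda$ and forms the residuals
$$
R^0f=f,\qquad R^{m+1}f=R^mf-\scp{g_{\lambda_{m+1}}}{R^mf}\,g_{\lambda_{m+1}}.
$$
Given $\alpha\in(0,1]$, it is a \emph{continuous} weak MP, written cMP$(\alpha)$, if for all $m$
$$
S_{R^mf}(\lambda_{m+1})\ \ge\ \alpha^2\sup_{\lambda\in\Lambda}S_{R^mf}(\lambda).
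$$

Let $\mathcal{S}\subseteq L^2(X)$ be a Hilbert subspace containing $\mathcal{D}$. Its \emph{greedy factor} $\beta\in[0,1]$ is the largest number such that
\begin{equation}
\label{eq:beta}
\sup_{\lambda\in\Lambda}S_u(\lambda)\ \ge\ \beta^2\|u\|^2\qquad\text{for all }u\in\mathcal{S}.
\end{equation}
If $f\in\mathcal{S}$, all residuals stay in $\mathcal{S}$. Since $\|R^{m+1}f\|^2=\|R^mf\|^2-S_{R^mf}(\lambda_{m+1})$, every cMP$(\alpha)$ of $f$ satisfies
\begin{equation}
\label{eq:rate}
\|R^mf\|^2\ \le\ (1-\alpha^2\beta^2)^m\,\|f\|^2 .
\end{equation}
This is the exponential rate of cMP$(\alpha)$ to which the theorems of \cite{JDV} refer.

\section{Effects of the Discretization}
\label{sec:discr}

The \emph{discrete} weak MP, written dMP$(\alpha)$, is a pursuit that selects each $\lambda_{m+1}$ in $\Lambda_\ud$, subject to
\begin{equation}
\label{eq:select}
S_{R^mf}(\lambda_{m+1})\ \ge\ \alpha^2\sup_{k\in\Lambda_\ud}S_{R^mf}(k).
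\end{equation}

\begin{question}
How far below the best score on $\Lambda$ can the best score on $\Lambda_\ud$ be?
\end{question}

\subsection{Loss of Score on the Grid}

\begin{proposition}
\label{prop:loss}
For every $u\in L^2(X)$,
$$
\sup_{k\in\Lambda_\ud}S_u(k)\ \ge\ \sup_{\lambda\in\Lambda}S_u(\lambda)-\tfrac12(1+\K)\,\rho_\ud^2\,\|u\|^2 .
$$
\end{proposition}

\begin{proof}
By homogeneity, assume $\|u\|=1$. The reflection $Qv=2\scp{v}{u}u-v$ is a self-adjoint isometry of $L^2(X)$.

Let $\tilde\lambda$ maximize $S_u$, let $k\in\Lambda_\ud$, and let $c(s)$ be the curve of atoms along a shortest geodesic from $\tilde\lambda$ to $k$. Put $\psi(s)=\scp{c(s)}{u}^2$. As $\|c\|=1$, we have $2\psi-1=\scp{Qc}{c}$. Differentiating twice gives
\begin{equation}
\label{eq:reflection}
\psi''=\scp{Qc'}{c'}+\scp{Qc}{c''},
\end{equation}
so $|\psi''|\le1+\K$ by Cauchy--Schwarz and \eqref{eq:curve}. Moreover $\psi'(0)=0$, because $\tilde\lambda$ is a maximizer. Taylor's formula then yields
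$$
S_u(k)\ \ge\ S_u(\tilde\lambda)-\tfrac12(1+\K)\,\dG(\tilde\lambda,k)^2 .
$$
Take the supremum over $k$ and use $\inf_k\dG(\tilde\lambda,k)\le\rho_\ud$.
\end{proof}

\begin{theorem}
\label{thm:dMP}
Assume that $\beta>0$, $\K<\infty$ and $\rho_\ud<\sqrt2\,\beta/\sqrt{1+\K}$, and let $\alpha''$ be given by \eqref{eq:alphas}. Then every pursuit of $f\in\mathcal{S}$ satisfying \eqref{eq:select}, and in particular every {\rm dMP}$(\alpha)$, is a {\rm cMP}$(\alpha'')$. Consequently,
\begin{equation}
\label{eq:main}
\|R^mf\|^2\ \le\ (1-\alpha''^2\beta^2)^m\,\|f\|^2\qquad\text{for all }m\ge0.
\end{equation}
\end{theorem}

\begin{proof}
The density condition gives $\alpha''\in(0,1]$. Let $u=R^mf\in\mathcal{S}$. By \eqref{eq:select}, Proposition~\ref{prop:loss} and \eqref{eq:beta},
$$
S_u(\lambda_{m+1})\ \ge\ \alpha^2\Big(\sup_\Lambda S_u-\tfrac12(1+\K)\rho_\ud^2\|u\|^2\Big)\ \ge\ \alpha''^2\sup_\Lambda S_u .
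$$
This is the selection rule of cMP$(\alpha'')$, and \eqref{eq:rate} gives \eqref{eq:main}.
\end{proof}

Our density condition is weaker than that of \cite{JDV} by a factor $\sqrt2$, and $\alpha''\ge\alpha'$. Hence Theorem~\ref{thm:dMP} contains \cite[Theorem~1]{JDV}.

\subsection{A Simple Example}

The following example, which is not needed for the proofs, shows that the constant $\frac12$ in Theorem~\ref{thm:dMP} cannot be lowered.

Take $\mathcal{S}=L^2(X)=\Rbb^2$, $\Lambda=\Rbb/2\pi\Zbb$ and $g_\lambda=(\cos\lambda,\sin\lambda)$, so that $\beta=\K=1$. For an odd integer $N\ge3$, put $\rho=\pi/(2N)$ and let $\Lambda_\ud$ consist of the even multiples of $\rho$. Then $\rho_\ud=\rho$.

If the direction of a residual is an odd multiple of $\rho$, then dMP$(1)$ selects a grid point $k$ that captures the fraction $\cos^2\rho$ of its energy. The next residual lies along $g_{k+\pi/2}$, and $k+\pi/2=k+N\rho$ is again an odd multiple of $\rho$. Starting from $f=g_\rho$, we therefore have $\|R^mf\|^2=(\sin^2\rho)^m$ for all $m$.

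With a constant $C$ in place of $\frac12$, the bound \eqref{eq:main} would read $\sin^2\rho\le2C\rho^2$. Letting $N\to\infty$ forces $C\ge\frac12$.

\section{Optimization of the Discrete Pursuit}
\label{sec:optim}

At iteration $m$, with $u=R^mf$, the optimized algorithm of \cite[Section~5]{JDV} moves each grid point $k=\phi_0(k)$ through points $\phi_1(k),\phi_2(k),\ldots$ by gradient ascent on $S_u$. Its step sizes are chosen so that the score does not decrease. Thus
\begin{equation}
\label{eq:ascent}
S_u(\phi_r(k))\ \ge\ S_u(k)\qquad\text{for all }r\ge0,
\end{equation}
and we need no other property of the ascent. Given numbers of steps $\kappa_m$, the \emph{geometrically optimized} MP, written gMP$(\alpha)$, is a pursuit whose selected parameters satisfy
\begin{equation}
\label{eq:gMP}
S_u(\lambda_{m+1})\ \ge\ \alpha^2\sup_{k\in\Lambda_\ud}S_u(\phi_{\kappa_m}(k)).
\end{equation}

\begin{theorem}
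\label{thm:gMP}
Under the hypotheses of Theorem~\ref{thm:dMP}, and for every sequence of integers $\kappa_m\ge0$, every {\rm gMP}$(\alpha)$ of $f\in\mathcal{S}$ is a {\rm cMP}$(\alpha'')$ and satisfies \eqref{eq:main}.
\end{theorem}

\begin{proof}
Together, \eqref{eq:ascent} and \eqref{eq:gMP} imply \eqref{eq:select}, so Theorem~\ref{thm:dMP} applies.
\end{proof}

This contains \cite[Theorem~2]{JDV}, which asserts \eqref{eq:main} for \emph{some} unknown sequence of positive integers $\kappa_m$.\footnote{The statement in the arXiv version of \cite{JDV} has $\rho_\ud$ in place of $\rho_\ud^2$ in $\alpha''$, while its proof ends with $\rho_\ud^2$, as in \eqref{eq:alphas}. The density condition of \cite{JDV} forces $\rho_\ud<1$, so the version with $\rho_\ud^2$ is the stronger one and implies the other.} The experiments of \cite{JDV} use a cheaper variant, in which only the best grid atom is refined, for a bounded number of steps. That variant also satisfies \eqref{eq:select}, so it now has the same guarantee.

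\section{Related Works}
\label{sec:related}

The setting and the two comparison theorems are due to Jacques and De Vleeschouwer \cite{JDV}, and we know of no other proof of their Theorem~2. The Taylor expansion along a geodesic leaving the best atom is also theirs. They bound the two terms of
$$
\psi''=2\scp{c'}{u}^2+2\scp{c}{u}\scp{c''}{u}
$$
separately, which gives $2(1+\K)$ for $\|u\|=1$. Identity \eqref{eq:reflection} first subtracts $\scp{c'}{c'}+\scp{c}{c''}$, which vanishes because atoms have unit norm. This halves the bound and makes the study of the ascent unnecessary. Comparing a maximum with a grid maximum through a second derivative is an older device, used for polynomials by Ehlich and Zeller \cite{EZ}.

The reflection is classical as well. The estimate $|\scp{Qa}{b}|\le\|a\|\|b\|$ is the inequality associated with Richard and Buzano \cite{Buzano}. See \cite{FK} for a proof by orthogonal projection, and \cite[Eq.~(1.1)]{PR} for this form of it. Our contribution is its application to the score function.

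For dictionaries of sinusoids, Mamandipoor, Ramasamy and Madhow \cite{NOMP} bound the convergence rate of a refined orthogonal pursuit from the grid alone, observing that refinements which increase the score can only help. Section~\ref{sec:optim} uses the same observation. Xu and Xu \cite{XX} show that fine discretizations of neural network dictionaries realize weak orthogonal greedy algorithms, using Lipschitz continuity of the parametrization rather than curvature.

\section{Conclusions}
\label{sec:conclusion}

Both theorems of \cite{JDV} reduce to the bound $|\psi''|\le1+\K$, which is the Cauchy--Schwarz inequality applied to a reflection. The factor two between their two estimates therefore does not depend on the optimization: the grid alone achieves it, and in general can do no better. Gradient ascent nevertheless brings clear gains in the experiments of \cite{JDV}. We have not addressed how far below $\frac12$ it can push the worst-case constant.

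\end{document}
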